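\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\indep}{indep}
\setlist[enumerate]{label=(\roman*)}

\title{The Largest Irredundant Generating Sets for Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blumenthal and First showed that an irredundant generating set for $\M_n(F)$ has at most $2n-1$ elements, and classified the sets attaining this bound when $n\leq 3$ and $F$ is algebraically closed. We classify them for every $n$ and every field, in terms of trees on $2n$ vertices with a perfect matching. It follows that they form a variety of dimension $n^2+5n-5$. We also find the largest size of an irredundant generating set for any split finite-dimensional algebra. We use it to show that, when $|F|>2$, the $\GL_n(F)$-independence number of the set of subspaces of $F^n$ is $\max\{2n-1,\lfloor n^2/4\rfloor+n-1\}$.
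\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $n>1$. A generating set for a unital $F$-algebra is \emph{irredundant} if none of its members can be omitted. Correcting a result of Laffey \cite{La}, Blumenthal and First \cite[Thm.~1.1]{BF} proved that the maximum size of such a set in $\M_n(F)$ is $2n-1$. They determined the sets of this size for $n\in\{2,3\}$ and $F$ algebraically closed \cite[Thm.~1.2, Prop.~4.3]{BF}. Our main result determines them with no restriction on $n$ or $F$. To state it, we attach configurations of subspaces to certain trees.

\begin{construction}\label{CN:tree}
A \emph{matched tree} is a tree $\Gamma$ with vertex set $X\sqcup Y$, where $|X|=|Y|=n$, admitting a perfect matching all of whose edges join $X$ to $Y$. The other edges may have both ends in $X$ or both ends in $Y$. Note that $\Gamma$ has $2n-1$ edges.

Index the standard basis of $V=F^n$ as $(e_x)_{x\in X}$, with dual basis $(e_x^*)$. For $y\in Y$, let $f_y$ be the sum of the $e_x^*$ over the neighbors $x\in X$ of $y$. Since a tree has at most one perfect matching, the matrix $(f_y(e_x))$ has determinant $\pm1$. Thus $(f_y)$ is a basis of $V^*$; let $(f_y^*)$ be the dual basis of $V$. Attach a subspace $V_s\neq 0,V$ to each edge $s$ as follows, where $x,x'\in X$ and $y,y'\in Y$.
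\begin{enumerate}[label=(\arabic*)]
\item If $s=xx'$, then $V_s=\ker(e_x^*-e_{x'}^*)$.
\item If $s=yy'$, then $V_s=F(f_y^*-f_{y'}^*)$.
\item If $s=xy$, and $\Gamma_y$ is the component of $\Gamma-s$ containing $y$, then $V_s$ is one of
\[
V_s^-=\Span\{e_{x'}: x'\in X\cap\Gamma_y\},\qquad
V_s^+=\Span\{f^*_{y'}: y'\in Y\cap\Gamma_y\}.
\]
\end{enumerate}
In (3), the two spaces coincide unless $s$ belongs to the matching, and at least one of them differs from $0$ and $V$. We call $(V_s)_s$ a \emph{tree configuration}, and write $B_s$ for the algebra of matrices stabilizing $V_t$ for all $t\neq s$.
\end{construction}

\begin{thm}\label{TH:main}
Let $F$ be any field and let $n>1$.
\begin{enumerate}
\item A subset of $\M_n(F)$ is an irredundant generating set with $2n-1$ elements if and only if it is conjugate to a set $\{a_s\}_s$ obtained by choosing a tree configuration and an arbitrary non-scalar matrix $a_s\in B_s$ for each edge $s$.
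\item For every tree configuration, $B_s\cong F^{k_s}$ as an algebra, where $k_s\geq 2$ and $\sum_s(k_s-2)\leq n-2$.
\end{enumerate}
\end{thm}

In particular, every member of a largest irredundant generating set is diagonalizable over $F$. For $n=3$, at most one member has more than two eigenvalues, but in general up to $n-2$ of them do (Example~\ref{EX:comb}). Different trees may give the same sets, and we do not attempt to remove these repetitions. The proof also shows that a central simple algebra of degree $n$ attains the bound $2n-1$ only if it is split (Corollary~\ref{CR:csa}).

Let $I_r^{(n)}$ be the variety of $r$-tuples of $n\times n$ matrices which generate $\M_n$ irredundantly, and let $Z_r^{(n)}$ be the variety of non-generating $r$-tuples. It was shown in \cite[Prop.~6.1]{BF} that $\dim I_3^{(2)}=9$ and $\dim I_5^{(3)}=19$, and the inequality in the next theorem was suspected in \cite[Rem.~6.4]{BF}.

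\begin{thm}\label{TH:dim}
Let $n>1$. Then $\dim I_{2n-1}^{(n)}=n^2+5n-5$. Moreover, $\dim I_r^{(n)}\leq \dim Z_r^{(n)}$ for all $r\geq 3$.
\end{thm}

This extends a result of \cite{BF} about Azumaya algebras to all degrees (Corollary~\ref{CR:azumaya}). We do not determine the exact value of $\dim I_r^{(n)}$ for $3\leq r\leq 2n-2$.

\medskip

Our remaining results concern algebras other than $\M_n(F)$.

\begin{thm}\label{TH:algebras}
Let $A$ be a finite-dimensional $F$-algebra with radical $J$, and suppose $A/J\cong\prod_{i=1}^k\M_{r_i}(F)$. Let $\lambda$ be the length of the $A$-bimodule $J/J^2$. Put $\delta=1$ if some $r_i$ equals $1$, and $\delta=0$ otherwise. Then the largest irredundant generating sets for $A$ have $\sum_i(2r_i-1)-\delta+\lambda$ elements.
\end{thm}

This is an analogue of Lucchini's formula for finite soluble groups in terms of complemented chief factors \cite{Lu}.

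A set of subspaces of $F^n$ is \emph{$\GL_n(F)$-independent} if each of its members is moved by some invertible matrix stabilizing all the others. Let $\indep\Sub(F^n)$ be the largest size of such a set. For $|F|>2$, this number was shown in \cite{BF} to be $2n-1$ when $n\in\{2,3\}$, and the case $n>3$ was left open.

\begin{thm}\label{TH:indep}
If $|F|>2$ and $n>1$, then
\[
\indep\Sub(F^n)=\max\{2n-1,\ \lfloor n^2/4\rfloor+n-1\}.
\]
In particular, it equals $2n-1$ if and only if $n\leq 4$.
\end{thm}

In permutation group theory this invariant is called the \emph{height}. A lower bound of $\lfloor n^2/4\rfloor$ already follows from work of Freedman, Kelsey and Roney-Dougal \cite[Thm.~C]{FKR} on subspaces of a fixed dimension; our contribution is the exact value. A bound of similar shape for families of subsets appears in \cite[\S5.2]{JK}.

Section~\ref{sec:prelim} proves a counting lemma on which the classification rests. Section~\ref{sec:trees} attaches a generating set to each matched tree. Section~\ref{sec:rank-one} shows that every largest irredundant generating set gives rise to a matrix of rank one, and Section~\ref{sec:class} grows a tree from this matrix, proving Theorem~\ref{TH:main}. Theorems~\ref{TH:algebras} and~\ref{TH:indep} are proved in Section~\ref{sec:indep}, and Theorem~\ref{TH:dim} in Section~\ref{sec:application}.

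\section{Conventions and Preliminaries}\label{sec:prelim}

Algebras are unital, and we identify $F$ with the scalar matrices. Whether a set generates an algebra is unaffected by extending scalars. We write $\M_n=\M_n(F)$, let $V=F^n$ consist of columns, and let $V^*$ consist of rows. Thus, for $v\in V$ and $\phi\in V^*$, the product $v\phi$ is a matrix and $\phi v$ is a scalar. A set of matrices \emph{moves} a subspace if it does not stabilize it. The annihilator of a subspace $Z$ is $Z^\perp$. Every statement has a \emph{dual}, obtained by interchanging $V$ and $V^*$.

Let $S$ generate $\M_n$. A \emph{witness} for $s\in S$ is a subspace other than $0$ and $V$ that is stabilized by $S-\{s\}$; it is necessarily moved by $s$. A \emph{witness system} $(V_s)_{s\in S}$ is a choice of one witness for each $s$. If a witness system exists, then $S$ is irredundant. The converse holds for algebraically closed $F$ by Burnside's theorem, as observed in \cite[Prop.~4.1]{BF}.

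Fix a witness system for the rest of this section. Let $B_s$ be the algebra of matrices stabilizing all $V_t$ with $t\neq s$, so that $s\in B_s$. Let $B_0$ be the algebra of matrices stabilizing every $V_t$. For subspaces $P\subseteq V$ and $Q\subseteq V^*$, put
\[
N(P)=\{s\in S: P\subseteq V_s\},\qquad N(Q)=\{s\in S: Q\subseteq V_s^\perp\}.
\]
We abbreviate $N(Fv)$ to $N(v)$. The next lemma refines the idea, used in \cite[Cor.~3.6]{BF}, of gaining one dimension with each generator. We use its dual without comment.

\begin{lem}\label{LM:count}
Let $P$ be a nonzero subspace of $V$.
\begin{enumerate}
\item $|N(P)|\leq n-\dim P$. We call $P$ \emph{tight} if equality holds.
\item Suppose $P$ is tight and $a\in B_s$ moves $P$. Then $s\in N(P)$, the space $P+aP=B_sP$ is tight of dimension $\dim P+1$, and $N(B_sP)=N(P)-\{s\}$. In particular, $B_s$ stabilizes $P$ whenever $s\notin N(P)$.
\item If $P$ is tight, then no proper subspace of $V$ containing $P$ is stabilized by $N(P)$.
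\end{enumerate}
\end{lem}

\begin{proof}
For every $s$ we have $N(B_sP)\supseteq N(P)-\{s\}$. Since $N(V)=\emptyset$ and every $P\neq V$ is moved by some $s$, descending induction on $\dim P$ gives (i). In (ii), we have
\begin{align*}
n-\dim P-1&\geq n-\dim(P+aP)\geq n-\dim B_sP\\
&\geq |N(B_sP)|\geq|N(P)-\{s\}|\geq n-\dim P-1,
\end{align*}
so equality holds throughout. For (iii), let $P'$ be the smallest subspace containing $P$ and stable under $N(P)$. It is tight by repeated use of (ii), and $N(P')\subseteq N(P)$. By (ii) it is also stable under $S-N(P)$, so $P'=V$.
\end{proof}

\begin{lem}\label{LM:rank-one}
Suppose $|S|=2n-1$ and $0\neq v\phi\in B_s$. Then $Fv$ and $F\phi$ are tight,
\[
S=\{s\}\sqcup N(v)\sqcup N(\phi),
\]
and $\phi v\neq 0$. Moreover, $B_s\cap V\phi=B_s\cap vV^*=Fv\phi$.
\end{lem}

\begin{proof}
The matrix $v\phi$ stabilizes $V_t$ if and only if $t\in N(v)\cup N(\phi)$. Both sets have at most $n-1$ elements, which gives the tightness and the partition. It follows that $N(v)$ stabilizes $\ker\phi$, so $v\notin\ker\phi$ by Lemma~\ref{LM:count}(iii). If $0\neq v'\phi\in B_s$, then $N(v')=N(v)$. Hence $N(Fv+Fv')$ has $n-1$ elements, and $v'\in Fv$. The last equality is dual.
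\end{proof}

Suppose $|S|=2n-1$. A \emph{splitting with core} $T\subseteq S$ is a decomposition $V=W\oplus W'$ with $W\neq0$ such that $|T|\leq 2\dim W-1$ and every $V_s$ with $s\notin T$ either contains $W$ or is contained in $W'$.

\begin{lem}\label{LM:split}
Let $(W,W')$ be a splitting with core $T$.
\begin{enumerate}
\item $W$ and $W'^\perp$ are tight, and $S=T\sqcup N(W)\sqcup N(W'^\perp)$. In particular, $B_u$ stabilizes $W$ and $W'$ for all $u\in T$.
\item If $W\neq V$, there are $s\in N(W)$, $t\in N(W'^\perp)$ and a decomposition $W'=Fz\oplus W''$ such that
\[
W+sW=W\oplus Fz,\qquad sz\in Fz,\qquad tz\notin W',
\]
and $(W\oplus Fz,W'')$ is a splitting with core $T\cup\{s,t\}$.
\item The algebras $B_u$, $u\in T$, are simultaneously diagonalizable on $W'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma~\ref{LM:count}, since $|S-T|\geq 2(n-\dim W)$.

For (ii), choose $s$ moving $W$. Then $s\in N(W)$, and $W_1=W+sW$ is tight and meets $W'$ in a line $Fz$. The matrix $s$ stabilizes $W_1$ and $W'$, hence $Fz$. The members of $N(W'^\perp)$ stabilize $W_1$. If they all mapped $z$ into $W'$, they would stabilize $Fz$, and hence $(Fz)^\perp\supseteq W'^\perp$, contrary to Lemma~\ref{LM:count}(iii). So some $t\in N(W'^\perp)$ has $tz\notin W'$. By Lemma~\ref{LM:count}(ii), the space $W''=(W'^\perp+W'^\perp t)^\perp$ has the required properties.

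Part (iii) follows from (ii) by induction on $\dim W'$, because $Fz=W_1\cap W'$ is stable under $B_u$ for $u\in T$.
\end{proof}

\section{The Generating Set of a Matched Tree}\label{sec:trees}

Let $\Gamma$ be a matched tree with $n>1$. Call an edge \emph{mixed} if it joins $X$ to $Y$, and \emph{pure} otherwise. The \emph{blocks} of $\Gamma$ are the components obtained by deleting the mixed edges; contracting them gives a bipartite tree. Let $\hat e_x$ be the sum of the $e_{x'}$ over the block of $x$, and define $\hat f_y$ similarly. Then $\hat f_y\hat e_x$ is $1$ if the blocks of $x$ and $y$ are adjacent, and $0$ otherwise.

We attach an idempotent $p_s$ to each edge $s$. If $s=xy$ is mixed, put $p_s=\hat e_x\hat f_y$. If $s$ is pure, choose a component of $\Gamma-s$, and let $p_s$ fix the $e_x$ with $x$ in this component and kill the other $e_x$. No mixed edge joins the two components, so $f_yp_s$ is $f_y$ for $y$ in the chosen component and $0$ otherwise. Hence interchanging $X$ and $Y$ amounts to dualizing.

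\begin{prp}\label{PR:tree}
The $2n-1$ matrices $p_s$ form an irredundant generating set for $\M_n$. Its witness systems are exactly the tree configurations of $\Gamma$.
\end{prp}

\begin{proof}
Multiplying the $p_s$ of mixed edges along paths of blocks gives all the matrices $\hat e_x\hat f_y$. The pure edges in a block separate its vertices, so multiplying further on both sides gives all the matrices $e_xf_y$. These span $\M_n$.

Let $s=xy$ be mixed, and let $\Gamma_x$ and $\Gamma_y$ be the components of $\Gamma-s$. The space $V_s^+$ is the common kernel of the $f_{y'}$ with $y'\in\Gamma_x$, so it contains $V_s^-$. The codimension is $|Y\cap\Gamma_y|-|X\cap\Gamma_y|$, which is $1$ if $s$ is in the matching and $0$ otherwise. Both spaces are stabilized by $p_t$ for pure $t$. For mixed $t\neq s$, the matrix $p_t$ has image in $V_s^-$ if $t$ lies in $\Gamma_y$, and kills $V_s^+$ if $t$ lies in $\Gamma_x$. So both spaces are stabilized by all $p_t$ with $t\neq s$.

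Conversely, let $Z$ be a witness for $p_s$. As $p_s$ moves $Z$, we have $\hat f_yZ\neq 0$ and $\hat e_x\notin Z$. Applying the mixed edges of $\Gamma_y$, we get $\hat e_{x'}\in Z$ for all $x'\in X\cap\Gamma_y$. The pure edges then give $V_s^-\subseteq Z$. Dually, $Z\subseteq V_s^+$.

Now let $s=xx'$. The hyperplane $\ker(e_x^*-e_{x'}^*)$ contains the image of $p_t$ for mixed $t$, and is stabilized by $p_t$ for pure $t\neq s$. Let $Z$ be any witness for $p_s$. If all the $\hat f_y$ killed $Z$, then so would all the $f_y$, by using the pure edges in $Y$. Thus some $\hat f_y$ does not kill $Z$. As before, $Z$ contains every $\hat e_{x''}$, and the pure edges other than $s$ generate the whole hyperplane from these vectors. The case $s=yy'$ is dual.
\end{proof}

\begin{example}\label{EX:path}
Let $\Gamma$ be the path $y_0,x_1,y_1,\dots,y_{n-1},x_n$. In terms of matrix units, the $p_s$ are $e_{1,1}$, $e_{i,i}+e_{i,i+1}$ and $e_{i+1,i}+e_{i+1,i+1}$ for $1\leq i<n$. This is the set exhibited in \cite[Prop.~3.1]{BF}. Choose $V_s^-$ for all $s\neq x_1y_0$. These are coordinate subspaces, so $B_{x_1y_0}$ contains every diagonal matrix.
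\end{example}

\begin{example}\label{EX:comb}
Let $\Gamma$ be the path $x_1,\dots,x_n$ with a leaf $y_i$ attached to each $x_i$. The configuration consists of the $n$ lines $Fe_i$ and the $n-1$ hyperplanes $\ker(e_i^*-e_{i+1}^*)$. For $1<i<n$, the algebra $B_{x_iy_i}$ contains the three projections of the decomposition
\[
V=F(e_1+\dots+e_n)\oplus\Span\{e_j:j<i\}\oplus\Span\{e_j:j>i\}.
\]
So when $|F|>2$, Theorem~\ref{TH:main} gives sets in which $n-2$ members have three eigenvalues.
\end{example}

\section{Matrices of Rank One}\label{sec:rank-one}

We first revisit the bound $2n-1$ and extract information from the case of equality. The argument follows the outline of \cite[\S3]{BF}, and includes short proofs of what is needed from \cite[Thms.~4.1, 5.1]{La}.

\begin{prp}\label{PR:triple}
Suppose $F$ is algebraically closed and $n>1$. Let $S$ be an irredundant generating set for $\M_n$, with a witness system. Then $|S|\leq 2n-1$. If equality holds, there is a splitting $(W,W')$ with core $T$ such that $\dim W=2$, $|T|=3$, the set $T$ is irreducible on $W$, and any two members of $T$ have a common eigenvector in $W$.
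\end{prp}

\begin{proof}
We use induction on $n$. Let $T$ be a minimal non-triangularizable subset of $S$, and let $A$ be the algebra it generates. The $A$-module $V$ has a composition factor $M$ of dimension $r\geq2$.

We claim that $|T|\leq r+1$. Choose $a,b\in T$ whose commutator $\kappa$ is nonzero on $M$. Enlarging $\kappa M$ one step at a time, we find $T'\subseteq T$ containing $a,b$ and at most $r-1$ other elements such that $\kappa M$ generates $M$ under $T'$. If $T'$ were triangularizable, then $\kappa M$ would lie in a $T'$-stable hyperplane of $M$. So $T'=T$, proving the claim.

Let $C$ be a Wedderburn complement to the radical of $A$. Let $\ell$ be the length of the $A$-module $V$, and let $k$ be the multiplicity of $M$ in it.

Suppose $k\geq2$. Then $2\leq\ell\leq n-k(r-1)<n$. Let $f\in C$ be a sum of primitive idempotents, one from each simple factor of $C$. Then $CfC=C$ and $f\M_nf\cong\M_\ell$. Since $1\in CfC$, the algebra $f\M_nf$ is generated by $fCf$ and the sets $fCsCf$ with $s\in S$. By induction, there is $S_0\subseteq S$ with $|S_0|\leq2\ell-1$ such that the algebra generated by $C\cup S_0$ contains $f\M_nf$. It then contains $Cf\M_nfC=\M_n$. Hence $S=T\cup S_0$, and
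\[
|S|\leq r+2\ell\leq r+2n-4(r-1)\leq 2n-2.
\]

Suppose $k=1$. Write $V=W\oplus W'$ as a $C$-module, with $W\cong M$. Then $C$ contains $\End(W)\oplus0$. For $s\notin T$, the space $V_s$ is $C$-stable, so it contains $W$ or lies in $W'$. By Lemma~\ref{LM:count}(i),
\[
|S|\leq |T|+2(n-r)\leq 2n-r+1\leq 2n-1.
\]
Equality forces $r=2$ and $|T|=3$. Then $(W,W')$ is a splitting with core $T$, so $T$ stabilizes $W$. The remaining assertions follow from the choice of $M$ and the minimality of $T$.
\end{proof}

By extending scalars, the bound $|S|\leq 2n-1$ holds over every field.

\begin{prp}\label{PR:rank-one}
Let $F$ be any field, let $n>1$, and let $S$ be an irredundant generating set for $\M_n$ with $2n-1$ elements.
\begin{enumerate}
\item $S$ has three members any two of which have a commutator of rank one.
\item $S$ has a witness system.
\item For every witness system, some $B_s$ contains a matrix of rank one.
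\end{enumerate}
\end{prp}

\begin{proof}
(i) We may assume $F$ is algebraically closed. Take $T,W,W'$ as in Proposition~\ref{PR:triple}. For $u\in T$, let $L_u\subseteq W$ be a line stabilized by the other two members of $T$, and let $\kappa_u$ be their commutator. By irreducibility, the three lines are distinct and no member of $T$ is scalar on $W$. Thus $\kappa_u|_W$ has image and kernel $L_u$. By Lemma~\ref{LM:split}(iii), $\kappa_u$ vanishes on $W'$. So $\kappa_u$ has image $L_u$ and kernel $L_u+W'$.

(ii) By (i), the algebra $A\neq\M_n$ generated by $S-\{s\}$ contains a nonzero matrix $v\phi$. We cannot have both $Av=V$ and $\phi A=V^*$. So $Av$ or $(\phi A)^\perp$ is a witness for $s$.

(iii) Extend scalars, in the witness system as well, and use the notation of (i). Since $\kappa_u$ stabilizes $V_u$, each $u\in T$ satisfies at least one of the dual conditions
\[
\text{(a)}\ \ L_u\subseteq V_u,\qquad\qquad \text{(b)}\ \ V_u\subseteq L_u+W'.
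\]
Suppose $u$ satisfies (a) and $u'\neq u$ satisfies (b). Take a matrix with image $\operatorname{im}\kappa_u$ and kernel $\ker\kappa_{u'}$; it can be chosen over the original field. It stabilizes $V_u$, $V_{u'}$ and all $V_s$ with $s\notin T$, so we are done.

Otherwise, after dualizing if necessary, every $u\in T$ satisfies (a) and not (b). As $u\notin N(W)$, this means
\[
V_u\cap W=L_u,\qquad V_u+W'=V\qquad (u\in T).
\]
We derive a contradiction. Since $V_u\neq V$, we have $W\neq V$. Take $s,t,z,W''$ as in Lemma~\ref{LM:split}(ii), and put $W_1=W\oplus Fz$. Then $z$ is a common eigenvector of $T$.

Call $u\in T$ \emph{good} if some member of $T-\{u\}$ has different eigenvalues on $Fz$ and on $W/L_u$. At least two members are good. Indeed, if $u$ and $u'$ were not, then the third member would have the same eigenvalue on $W/L_u$ and $W/L_{u'}$, and would be scalar on $W$.

Let $u$ be good. Subtracting a scalar from a member of $T-\{u\}$, we get a matrix $b$ with $bz=0$ which is nonzero on $W/L_u$. Let $\sigma(w)$ be the $z$-coordinate of $sw$ for $w\in W$, so that $\sigma\neq0$. We claim that $V_u$ contains a vector $z+w$ with $w\in W$. If $\sigma(L_u)\neq0$, there is one in $sL_u$. If $\sigma(L_u)=0$, then $\sigma(bW)\neq0$. The commutator $[s,b]$ kills $z$, and it kills $W''$ by Lemma~\ref{LM:split}(iii). Hence $[s,b]W=[s,b]V_u\subseteq V_u$. For $w\in W$, the vector $[s,b]w\in W_1$ has $z$-coordinate $\sigma(bw)$, and the claim follows.

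Now $bw=b(z+w)\in V_u\cap W=L_u$, so $w\in L_u$. Therefore $V_u\cap W_1=L_u+Fz$. For two good members $u,u'$, we get $V_u\cap V_{u'}\cap W_1=Fz$. But $t$ stabilizes the left-hand side, while $tz\notin W'$. This is the desired contradiction.
\end{proof}

\begin{cor}\label{CR:csa}
A central simple $F$-algebra of degree $n>1$ has an irredundant generating set with $2n-1$ elements if and only if it is isomorphic to $\M_n(F)$.
\end{cor}

\begin{proof}
Given such a set, apply Proposition~\ref{PR:rank-one}(i) over a splitting field. The resulting commutator lies in the original algebra and generates a left ideal of dimension $n$, so the algebra is split. The converse follows from Proposition~\ref{PR:tree}.
\end{proof}

\section{The Classification; Proof of Theorem~\ref{TH:main}}\label{sec:class}

In this section, $F$ is arbitrary and $n>1$.

\begin{thm}\label{TH:structure}
Let $S$ be an irredundant generating set for $\M_n$ with $2n-1$ elements, and let $(V_s)$ be any witness system. After a change of basis, there is a matched tree with edge set $S$ such that $p_s\in B_s$ for all $s$. In particular, $(V_s)$ is a tree configuration. Moreover, $B_0=F$.
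\end{thm}

\begin{proof}
Consider bipartite trees $\Delta$, with vertex classes $I$ and $J$, equipped with the following data: the edges are labeled by distinct members of $S$, and there are nonzero $v_i\in V$ ($i\in I$) and $\phi_j\in V^*$ ($j\in J$) such that $v_i\phi_j\in B_s$ for each edge $s=ij$. By Proposition~\ref{PR:rank-one}(iii), there is such a tree with one edge. Choose one whose edge set $U\subseteq S$ is as large as possible. By Lemma~\ref{LM:rank-one}, we can rescale so that $\phi_jv_i=1$ on every edge. Since no leaf can be added to $\Delta$, we have the following statement and its dual:
\begin{equation}\label{EQ:max}
N(z)\cup N(\phi_j)\not\supseteq S-\{s\}\qquad\text{for all $s\in S-U$, $j\in J$ and $0\neq z\in V$.}
\end{equation}
For $t=ij\in U$, the \emph{$I$-side} and \emph{$J$-side} of $t$ are the components of $\Delta-t$ containing $i$ and $j$, respectively. Write $J(i)$ for the set of neighbors of $i$. We proceed in a series of claims, each of which has a dual.

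\medskip

\emph{Claim 1. There is a partition $S-U=S_1\sqcup S_2$ such that, for all $i$ and $j$,
\begin{align*}
N(v_i)&=S_1\cup\{t\in U: \text{$i$ is on the $J$-side of $t$}\},\\
N(\phi_j)&=S_2\cup\{t\in U: \text{$j$ is on the $I$-side of $t$}\}.
\end{align*}
We have $\phi_jv_i=0$ unless $j\in J(i)$. The $v_i$ are linearly independent, and their span $P$ is tight with $N(P)=S_1$. Dually, the span $Q$ of the $\phi_j$ is tight with $N(Q)=S_2$.}

By Lemma~\ref{LM:rank-one}, an edge $s=ij$ lies in neither $N(v_i)$ nor $N(\phi_j)$, and every other member of $S$ lies in exactly one of them. The formulas follow by walking along $\Delta$. If $i$ and $j$ are not adjacent, then the second edge $t$ on the path from $i$ to $j$ satisfies $v_i\in V_t\subseteq\ker\phi_j$.

Root $\Delta$ at some $i_0\in I$. For $i\in I-\{i_0\}$, let $t_i$ be the edge from $i$ towards the root. Then $N(v_{i_0})$ consists of $S_1$ and the $t_i$, so $|S_1|=n-|I|$. The space $V_{t_i}$ does not contain $v_i$, but contains every other $v_{i'}$ that is no farther from the root. Hence the $v_i$ are independent, and the claim follows.

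\medskip

\emph{Claim 2. For $s\in S_1$, the algebra $B_s$ moves at most one of the lines $Fv_i$.}

Suppose it moves $Fv_{i_0}$ and $Fv_{i_m}$, where $i_0,j_1,i_1,\dots,j_m,i_m$ is a path and $m\geq1$. Put
\[
P'=B_sv_{i_0},\qquad P''=B_s\Span\{v_{i_1},\dots,v_{i_m}\}.
\]
By Lemma~\ref{LM:count}(ii), $\dim P'=2$ and $B_sv_{i_m}\not\subseteq V_s$. Since $P\subseteq V_s$, we get $\dim P''\geq m+1$. On the other hand, $N(P'+P'')$ contains all of $N(v_{i_0})$ except $s$ and the $m$ edges $j_ki_k$. Thus $\dim(P'+P'')\leq m+2$, and there is $0\neq z\in P'\cap P''$. Now $N(z)$ contains $N(v_{i_0})-\{s\}$ because $z\in P'$, and it contains the edge $i_0j_1$ because $z\in P''$. This contradicts \eqref{EQ:max} for $j=j_1$.

\medskip

\emph{Claim 3. Let $c=ij$ be an edge, and let $a\in B_s$ and $b\in B_t$, where $s\in S_1$ and $t\in S_2$. If $\phi_ja=0$ and $bv_i=0$, then $\phi_jbav_i=0$.}

Suppose not. Then $P'=Fv_i+Fav_i$ and $Q'=F\phi_j+F\phi_jb$ are planes, and the pairing between them is nondegenerate. We have $N(P')=N(v_i)-\{s\}$ and $N(Q')=N(\phi_j)-\{t\}$. So $(P',Q'^\perp)$ is a splitting with core $\{c,s,t\}$.

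The commutator $\kappa=[a,b]$ is nonzero, as $\phi_j\kappa v_i\neq0$. By Lemma~\ref{LM:split}, it kills $Q'^\perp$ and stabilizes $P'$, so $\kappa V\subseteq P'$ and $V^*\kappa\subseteq Q'$. It also stabilizes $V_c$. If $\kappa V_c\neq0$, then there is $0\neq z\in V_c\cap P'$, and $z$ violates \eqref{EQ:max}. If $\kappa V_c=0$, then $V_c^\perp\cap Q'\neq0$, which violates the dual of \eqref{EQ:max}. This proves Claim 3.

\medskip

For $k=1,2$, let $C_k$ be the algebra generated by the $B_s$ with $s\in S_k$. By Lemma~\ref{LM:count}(ii), there are homomorphisms $\lambda_j:C_1\to F$ and $\mu_i:C_2\to F$ with
\[
\phi_ja=\lambda_j(a)\phi_j,\qquad bv_i=\mu_i(b)v_i\qquad(a\in C_1,\ b\in C_2).
\]
Put $P_i=C_1v_i$. This space is tight, stable under $C_2$, and killed by $\phi_j$ for $j\notin J(i)$.

\medskip

\emph{Claim 4. The map $P_i\to F^{J(i)}$, $v\mapsto(\phi_jv)_j$, is injective, and every $b\in C_2$ acts on $P_i$ as the scalar $\mu_i(b)$.}

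Let $K$ be the kernel of the map, so that $K\subseteq Q^\perp$. Let $t\in S_2$, and let $b\in B_t$ satisfy $\mu_i(b)=0$. Fix $j\in J(i)$ and put $\psi=\phi_jb$. The space $F\phi_j+F\psi$ is tight, and is stable under $C_1$ by Lemma~\ref{LM:count}(ii). So for $s\in S_1$ and $a\in B_s$ with $\lambda_j(a)=0$, we can write $\psi a=\alpha\psi+\beta\phi_j$. Evaluating at $v_i$ and using Claim 3 gives $\beta=0$. Hence $\psi C_1\subseteq F\psi$, and since $\psi v_i=0$, we get $\psi P_i=0$.

This holds for all $j\in J(i)$, so $bP_i\subseteq K$. It follows that $K^\perp\supseteq Q$ is stable under $S_2=N(Q)$. By Lemma~\ref{LM:count}(iii), $K=0$. Then $bP_i=0$ as well, proving Claim 4.

\medskip

\emph{Construction of the tree.} Claim 4 identifies $P_i$ with the subalgebra $\{(\lambda_j(a))_j:a\in C_1\}$ of $F^{J(i)}$, on which $C_1$ acts by multiplication. This subalgebra consists of the functions constant on the parts of some partition $X_i$ of $J(i)$. For $x\in X_i$, let $e_x\in P_i$ be the indicator function of $x$. Then $\sum_{x\in X_i}e_x=v_i$.

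Let $R_i$ be the set of $s\in S_1$ for which $B_s$ moves $Fv_i$. For the other $s\in S_1$, the algebra $B_s$ acts on $P_i$ by scalars. Given $R\subseteq R_i$, the images of the $B_s$ with $s\in R$ generate a subalgebra $P'$ of $P_i$. By Lemma~\ref{LM:count}(ii), $P'$ is a tight subspace with $N(P')=N(v_i)-R$, so $\dim P'=|R|+1$.

Applying this to $R=R_i$, $R=\{s\}$ and $R=R_i-\{s\}$ shows three things: $|X_i|=|R_i|+1$; each $s\in R_i$ cuts $X_i$ into two pieces; and exactly one pair of members of $X_i$ is separated by $s$ and by no other member of $R_i$. Join this pair by an edge labeled $s$. The cut $s$ is crossed by no other edge, so no cycle arises. We obtain a tree on $X_i$ in which deleting the edge $s$ produces the cut $s$. (This is a case of Buneman's correspondence between cuts and trees \cite{Bu}.)

The space $\sum_iP_i$ contains $P$ and is stable under $S_1=N(P)$, so it equals $V$. By Claim~2 the $R_i$ are disjoint, so $\sum_i\dim P_i\leq|I|+|S_1|=n$. Therefore $S_1=\bigsqcup_iR_i$, and the $e_x$ with $x\in X:=\bigsqcup_iX_i$ form a basis of $V$.

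Dually, we get a partition $Y_j$ of the neighbors of each $j$, a tree on each $Y_j$, and a basis $(f_y)$ of $V^*$ indexed by $Y:=\bigsqcup_jY_j$. The edges of these trees are the members of $S_2$. Now replace each vertex of $\Delta$ by its tree, attaching each edge $ij$ to the part $x\in X_i$ containing $j$ and the part $y\in Y_j$ containing $i$. The result is a tree $\Gamma$ with vertex set $X\sqcup Y$ and edge set $S$.

For $y\in Y_j$, we have $f_y=\phi_jb$, where $b\in C_2$ and $i\mapsto\mu_i(b)$ is the indicator function of $y$ on the neighbors of $j$. For $x\in X_i$, Claim 4 gives $f_ye_x=\mu_i(b)\,\phi_je_x$. This is $1$ if $xy$ is an edge of $\Gamma$ and $0$ otherwise. The matrix $(f_ye_x)$ is invertible, so the mixed edges contain a perfect matching. Thus $\Gamma$ is a matched tree, and the $f_y$ are as in Construction~\ref{CN:tree}.

For a mixed edge $s=ij$, we have $p_s=v_i\phi_j\in B_s$. Let $s\in R_i$ and $a\in B_s$. For $i'\neq i$, the matrix $a$ acts on $P_{i'}$ as a scalar, equal to $\lambda_j(a)$ for every $j\in J(i')$. By connectedness, $a$ is scalar on each of the two coordinate subspaces determined by $\Gamma-s$. The two scalars differ for some $a$, so $p_s\in B_s$. The case $s\in S_2$ is dual. Hence $(V_s)$ is a witness system for the $p_s$, and it is a tree configuration by Proposition~\ref{PR:tree}.

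Finally, let $a\in B_0$. It lies in every $B_s$, so by Lemma~\ref{LM:count}(ii) it stabilizes every tight subspace. Thus all the $v_i$ and $\phi_j$ are eigenvectors of $a$, and the eigenvalues agree because $\Delta$ is connected. Subtract this eigenvalue from $a$. Then $aP_i\subseteq P_i$ is killed by every $\phi_j$, so it vanishes by Claim~4. Hence $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}(i)]
The ``only if'' part follows from Proposition~\ref{PR:rank-one}(ii) and Theorem~\ref{TH:structure}.

For the converse, start with the generating set $\{p_s\}$ and replace $p_s$ by $a_s$, one edge at a time. Suppose that $\{b_t\}$ is a generating set with witness system $(V_t)$, and that replacing $b_s$ by $a_s$ destroys generation. Over an algebraic closure, Burnside's theorem gives a witness $V_s'$ for $b_s$ that is stabilized by $a_s$. Then the non-scalar matrix $a_s$ stabilizes every member of the witness system formed by $V_s'$ and the $V_t$ with $t\neq s$. This contradicts Theorem~\ref{TH:structure}.

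So generation is preserved at each step. The $V_t$ remain witnesses, so the $a_s$ are distinct and form an irredundant generating set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}(ii)]
We use induction on $n$. By Theorem~\ref{TH:structure}, the statement for a given $n$ covers all witness systems of all $(2n-1)$-element generating sets. When $n=2$, the configuration consists of three lines, and each $B_s$ is isomorphic to $F^2$. Let $n>2$, and identify each edge $s$ with $p_s$.

Two leaves of $\Gamma$ cannot share a neighbor, so an end of a longest path is a leaf whose neighbor has degree $2$. By duality, we may assume the leaf is $x\in X$. Let $y$ be its neighbor, and let $u$ be the other neighbor of $y$. Let $T$ be the edge set of the matched tree $\Gamma-\{x,y\}$. On $\ker e_x^*$, the members of $T$ restrict to the idempotents of this smaller tree.

If $u\in X$, put $(c,d,z,w,\psi)=(xy,yu,e_x,\hat e_u,f_y)$. If $u\in Y$, put $(c,d,z,w,\psi)=(yu,xy,f_y,\hat f_y,e_x)$ and dualize. In both cases, $W:=V_c$ is a hyperplane and
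\[
V=W\oplus Fz,\quad V_d=Fz,\quad w\in W,\quad \psi z=\psi w=1,\quad z\psi\in B_c,\quad w\psi\in B_d.
\]
Moreover, $T$ generates $\End(V/Fz)$.

For $t\in T$, the space $V_t$ contains $z$ or lies in $K:=\ker\psi$. Its image $\bar V_t$ in $V/Fz$ is therefore a witness for $t$, unless $V_t=K$. This happens for at most one $t$. If it does, call that element $h$, and let $\bar V_h$ be the image of $K\cap W$ instead. We get a witness system on $V/Fz$, whose algebras $\bar B_t\cong F^{\bar k_t}$ satisfy $\sum_{t\in T}(\bar k_t-2)\leq n-3$ by induction.

For $t\in T$, the algebra $B_t$ stabilizes $W$ and $Fz$, so it embeds in $\bar B_t\times F$. Thus $B_t\cong F^{k_t}$ with $k_t\leq\bar k_t+1$. Equality forces $B_t$ to contain the projection $\epsilon$ onto $Fz$ along $W$. Since $\epsilon\notin B_0$, this happens for at most one $t$.

Suppose $V_s$ is a hyperplane, $a\in B_s$ kills $z$, and $b\in B_d$ maps $V$ into $V_s$. Then $ba$ lies in $B_0=F$ and kills $z$, so
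\begin{equation}\label{EQ:product}
ba=0.
\end{equation}
Taking $s=c$ and $a=1-z\psi$ shows that $B_d\subseteq F+V\psi$. By Lemma~\ref{LM:rank-one}, $B_d\cong F^2$. We now break into cases.

\emph{Case I. No $V_t$ with $t\in T$ equals $K$.} Then $B_c$ stabilizes every $\bar V_t$, so it acts on $V/Fz$ by scalars. Hence $B_c\subseteq F+zV^*$, and $B_c\cong F^2$ by Lemma~\ref{LM:rank-one}. Thus $\sum_s(k_s-2)\leq(n-3)+1$.

\emph{Case II. $V_h=K$.} Then $B_c$ stabilizes $K$ and $Fz$, so it embeds in $\bar B_h\times F$. Hence $B_c\cong F^{k_c}$ with $k_c\leq\bar k_h+1$. Taking $s=h$ and $b=1-w\psi$ in \eqref{EQ:product} shows that $B_h\subseteq F+wV^*$, so $k_h=2$ by Lemma~\ref{LM:rank-one}. Finally, $\epsilon$ moves $K$, so $k_t\leq\bar k_t$ for $t\in T-\{h\}$. Again $\sum_s(k_s-2)\leq(n-3)+1$.
\end{proof}

\section{General Algebras and $\GL_n$-Independence}\label{sec:indep}

\begin{proof}[Proof of Theorem~\ref{TH:algebras}]
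Let $S$ generate $A$, and let $M_1,\dots,M_k$ be the simple $A$-modules. We build $T\subseteq S$ in $k$ steps. After step $i$, the set $T$ will generate each of $\End(M_1),\dots,\End(M_i)$, and these modules will be pairwise non-isomorphic under $T$.

Suppose that at step $i$ the module $M_i$ is isomorphic under $T$ to an earlier $M_j$. Then $j$ is unique and the isomorphism is unique up to a scalar. Add one member of $S$ not commuting with it. Otherwise, add at most $2r_i-1$ members generating $\End(M_i)$, and none if $r_i=1$. The first one-dimensional module costs nothing, so $|T|\leq\sum_i(2r_i-1)-\delta$. By the density theorem, $T$ generates $A/J$.

If a subalgebra $B$ surjects onto $A/J$, then the image of $B\cap J$ in $J/J^2$ is a sub-bimodule. If it is all of $J/J^2$, then $B=A$. Otherwise, some member of $S$ lies outside the subalgebra $B+J^2$, and adjoining it enlarges this image. So at most $\lambda$ further members of $S$ are needed, which proves the upper bound.

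Conversely, write $A=\prod_i\M_{r_i}(F)\oplus J$ by Wedderburn's principal theorem. Take the following elements:
\begin{itemize}
\item the idempotents of a matched tree in each factor with $r_i>1$;
\item the identity elements of all but one of the factors with $r_i=1$;
\item $\lambda$ elements of $J$ whose images generate the summands in a decomposition of $J/J^2$ into simple bimodules.
\end{itemize}
The proof of Proposition~\ref{PR:tree} does not use the identity matrix, so these elements generate $A$. Omitting one of the first two kinds destroys generation modulo $J$, and omitting one of the third kind destroys generation modulo $J^2$.
\end{proof}

\begin{lem}\label{LM:nilpotent}
A nilpotent non-unital subalgebra $E$ of $\M_\ell$ satisfies $\dim E/E^2\leq\lfloor\ell^2/4\rfloor$.
\end{lem}

\begin{proof}
We may assume $E$ is strictly upper triangular. Give the position $(i,j)$, $i<j$, the weight $2^j-2^i$; these weights are distinct. The \emph{leading position} of a nonzero matrix is the position of its nonzero entry of least weight. The set $\Lambda(L)$ of leading positions of a subspace $L\subseteq E$ has $\dim L$ elements.

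If $a$ and $b$ have leading positions $(i,j)$ and $(j,k)$, then $ab$ has leading position $(i,k)$. So $\Lambda(E)-\Lambda(E^2)$ is the edge set of a triangle-free graph on $\ell$ vertices. By Mantel's theorem, it has at most $\lfloor\ell^2/4\rfloor$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:indep}]
Given an independent set of $m$ subspaces, choose for each of them a matrix moving it and stabilizing the others. Over an algebraic closure, these $m$ matrices irredundantly generate a subalgebra $A\subseteq\M_n$. Use the notation of Theorem~\ref{TH:algebras}, and let $\ell$ be the length of the $A$-module $V$. Every simple module occurs in $V$, so $\sum_i(2r_i-1)\leq 2n-\ell$.

Let $f$ be an idempotent as in the proof of Proposition~\ref{PR:triple}, so that $AfA=A$ and $f$ has rank $\ell$. Put $E=fJf$. Then $E^2=fJ^2f$, and each simple summand of $J/J^2$ contributes one dimension to $f(J/J^2)f$. Hence $\lambda=\dim E/E^2$. By Theorem~\ref{TH:algebras} and Lemma~\ref{LM:nilpotent},
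\[
m\leq 2n-\delta+g(\ell),\qquad\text{where } g(\ell)=\lfloor\ell^2/4\rfloor-\ell.
\]
We have $g(\ell)=-1$ for $\ell\leq3$, and $g$ is strictly increasing for $\ell\geq3$. Also, $\delta=1$ when $\ell=n$. So $m\leq2n-1$ if $\ell\leq3$, and $m\leq 2n-1+g(n)=\lfloor n^2/4\rfloor+n-1$ if $\ell\geq4$.

For the lower bounds, it suffices to use matrices with eigenvalues in $\{0,1\}$, since subtracting a scalar outside $\{0,1\}$ makes them invertible. Proposition~\ref{PR:tree} then gives the bound $2n-1$.

For the other bound, put $p=\lfloor n/2\rfloor$ and $q=n-p$. Take a basis $u_1,\dots,u_p,w_1,\dots,w_q$ of $V$. Let $\pi=\sum_iu_iu_i^*$, let $H=\Span\{w_k\}_k$, and let $H_j=\Span\{w_k:k\neq j\}$. Each matrix in the following table moves the subspace next to it and stabilizes all the others.
\[
\begin{array}{l|l|l}
\text{subspace}&\text{matrix}&\text{range}\\ \hline
Fu_i+H_j& w_ju_i^*&(i,j)\neq(1,1)\\
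Fu_1+H_1& w_1u_1^*+\pi&\\
F(u_1+w_1)+H_1&\pi&\\
F(u_1+u_i)+H&u_iu_i^*&2\leq i\leq p\\
F(w_1+w_j)&w_jw_j^*&2\leq j\leq q
\end{array}
\]
There are $pq+n-1=\lfloor n^2/4\rfloor+n-1$ subspaces in the table.
\end{proof}

\section{An Application to Generation of Azumaya Algebras}\label{sec:application}

We first prove Theorem~\ref{TH:dim}. We will use the formula $\dim Z_r^{(n)}=rn^2-(r-1)(n-1)$ from \cite[Prop.~7.1(b)]{FRW}.

\begin{proof}[Proof of Theorem~\ref{TH:dim}]
We may assume $F$ is algebraically closed. There are finitely many tree configurations and finitely many orderings of the edges. By Theorem~\ref{TH:main}, $I_{2n-1}^{(n)}$ is therefore covered by the images of finitely many varieties $\PGL_n\times\prod_s(B_s-F)$. Each has dimension at most
\[
(n^2-1)+2(2n-1)+(n-2)=n^2+5n-5.
\]

For the reverse inequality, use Example~\ref{EX:path}. Let $\Pi$ be the variety of tuples obtained by replacing $e_{1,1}$ with a diagonal matrix having distinct diagonal entries, and every other $p_s$ with $\alpha_sp_s+\beta_s$, where $\alpha_s\neq0$. Then $\dim\Pi=5n-4$, and $\Pi\subseteq I_{2n-1}^{(n)}$ by Theorem~\ref{TH:main}. It is enough to show that the conjugation map $\PGL_n\times\Pi\to I_{2n-1}^{(n)}$ has finite fibers.

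A matrix conjugating a given point of $\Pi$ into $\Pi$ must be monomial. Write it as $\operatorname{diag}(\tau_1,\dots,\tau_n)\rho$, with $\rho$ a permutation matrix. In $\alpha(e_{i,i}+e_{i,i+1})+\beta$, the $(i,i+1)$ entry is nonzero and equals the difference of the $i$-th and $(i+1)$-th diagonal entries. So $\rho$ determines every ratio $\tau_i/\tau_{i+1}$, and the fibers are finite.

Now let $r\geq3$ and $(a_1,\dots,a_r)\in I_r^{(n)}$. Choose witnesses $V_1,V_2$ for $a_1,a_2$. For $i=1,2$, let $d_i\geq n-1$ be the codimension in $\M_n$ of the algebra stabilizing $V_i$. Let $d\geq n-1$ be the codimension of the algebra stabilizing both. The tuples for which $a_j$ stabilizes $V_i$ whenever $j\neq i$ form a linear space of codimension $d_1+d_2+(r-2)d$. Pairs of subspaces fall into finitely many $\GL_n$-orbits, and the orbit of $(V_1,V_2)$ has dimension $d$. So $I_r^{(n)}$ is covered by finitely many constructible sets, each of codimension at least
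\[
d_1+d_2+(r-3)d\geq(r-1)(n-1).\qedhere
\]
\end{proof}

Let $B$ be an Azumaya algebra over a commutative ring $R$. Following \cite{BF}, a generating tuple of $B$ is \emph{locally redundant} if, for every maximal ideal $\mathfrak m$ of $R$, some proper subtuple generates $B/\mathfrak mB$ over $R/\mathfrak m$. The case $(n,r)=(3,5)$ of the following corollary is \cite[Cor.~6.5]{BF}.

\begin{cor}\label{CR:azumaya}
Let $R$ be a finitely generated commutative algebra of Krull dimension $d$ over an infinite field. Let $n>1$ and $r\geq3$. If $d<(r-1)(n-1)$, then every Azumaya $R$-algebra of degree $n$ has a locally redundant generating $r$-tuple.
\end{cor}

\begin{proof}
By \cite[Thm.~6.2]{BF}, the conclusion holds whenever
\[
d<rn^2-\max\{\dim I_r^{(n)},\dim Z_r^{(n)}\}.
\]
By Theorem~\ref{TH:dim}, the right-hand side is $(r-1)(n-1)$.
\end{proof}

\begin{thebibliography}{FRW}

\bibitem[BF]{BF} Y.~Blumenthal and U.~A.~First, \emph{Irredundant generating sets for matrix algebras}, arXiv:2503.19387.

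\bibitem[Bu]{Bu} P.~Buneman, \emph{The recovery of trees from measures of dissimilarity}, in: Mathematics in the Archaeological and Historical Sciences, Edinburgh University Press, 1971.

\bibitem[FRW]{FRW} U.~A.~First, Z.~Reichstein and B.~Williams, \emph{On the number of generators of an algebra over a commutative ring}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2012.07900.

\bibitem[FKR]{FKR} S.~D.~Freedman, V.~Kelsey and C.~M.~Roney-Dougal, \emph{The relational complexity of linear groups acting on subspaces}, arXiv:2309.16111.

\bibitem[JK]{JK} A.~Jafari and K.~Kaveh, \emph{Helly theorems for lattice of flats of a matroid}, arXiv:2610.36566.

\bibitem[La]{La} T.~J.~Laffey, \emph{Irredundant generating sets for matrix algebras}, Linear Algebra Appl. 52/53 (1983).

\bibitem[Lu]{Lu} A.~Lucchini, \emph{The largest size of a minimal generating set of a finite group}, Arch. Math. 101 (2013), 1--8.

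\end{thebibliography}

\end{document}
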